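# Replacement and Preservation

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the homomorphism preservation theorem on finite structures for first-order logic with nested monadic least and greatest fixed points, without parameters. A sentence of this logic is preserved under homomorphisms between finite structures if and only if it is equivalent on them to a sentence of the same logic with no negation and no universal quantifier.

The proof rests on a finite replacement of a structure, homomorphically equivalent to it, on which first-order operations on sets become modal operations. One replacement serves for all sets at once.

The last step combines tree automata with the finite model property of unary negation logic, due to ten Cate and Segoufin.

## Introduction

Rossman's homomorphism preservation theorem [13] is one of the few results of classical model theory that hold for finite structures. It says that a first-order sentence preserved under homomorphisms is equivalent to an existential positive one. Most queries of interest on finite structures need recursion, so one would like such a theorem for fixed-point logics.

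Atserias asked whether it holds for least fixed-point logic, with Datalog as the existential positive fragment. Dawar and Kreutzer [7] showed that it does not. Feder and Vardi [9] proved preservation theorems for logics with recursion that are existential to begin with. This leaves the problem of extending Rossman's theorem to a logic with both unrestricted first-order quantification and fixed points. We solve it for monadic fixed points without parameters.

Throughout, σ is a finite relational signature with symbols of positive arity, and structures are nonempty. The logic **MFP** extends first-order logic by set variables and the formulas

$$[\mathrm{lfp}_{X,x}\,\theta](y),\qquad [\mathrm{gfp}_{X,x}\,\theta](y).$$

Here θ is positive in X and has no free element variable other than x. It may have other free set variables, so fixed points can be nested and alternated. A formula is *existential positive* if it contains neither ¬ nor ∀.

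**Main Theorem.** *An MFP sentence is preserved under homomorphisms between finite structures if and only if it is equivalent on finite structures to an existential positive MFP sentence.*

Both kinds of fixed points are needed in the conclusion. We also obtain a version for monadic inflationary and partial fixed points, with a conclusion in the finite-variable infinitary logic $L^\omega_{\infty\omega}$. We do not settle the preservation problem for all of $L^\omega_{\infty\omega}$, nor for fixed points with parameters.

To see the difficulty, recall how the first-order theorem is proved. One attaches ℓ layers of small cells to a finite structure A, as in the small object argument. The result $R_\ell(A)$ retracts onto A. If A and A′ receive homomorphisms from the same small structures, then $R_\ell(A)$ and $R_\ell(A')$ agree up to a prescribed quantifier rank.

Now try to iterate a formula θ(X,x) on $R_\ell(A)$. The stages have unbounded quantifier rank and unbounded alternation, so the first-order theorem gives no single ℓ for all of them. Nor can it be applied one stage at a time. If X is pulled back from A, the next stage need not be, because elements over the same point of A lie in different layers and have different types.

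Our remedy is a second replacement. We glue copies of the cell structure along single elements, without short cycles, so that **every element occupies every position over its image in A**. This gives a finite structure U(A) and a homomorphism ε: U(A) → A such that

$$\theta^{U(A)}(\varepsilon^{-1}X)=\varepsilon^{-1}\bigl(\theta^{*A}(X)\bigr)\qquad\text{for all }X\subseteq A.$$

The formula θ* is modal and does not depend on A. This identity can be iterated, and it turns an MFP sentence into a sentence of the unary negation fixed-point logic of ten Cate and Segoufin [6]. There the negations can be removed with tree automata.

### Organization of the paper

Chapter 1 constructs the replacement and deduces the preservation theorems. Chapter 2 proves the result on modal fixed-point formulas that is used at the end of Chapter 1. Appendices A and B contain two auxiliary lemmas, on monotone formulas and on paths in regular trees.

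# Chapter 1. The Preservation Theorem

Section 1.1 attaches the cells, and Section 1.2 glues copies of the result. Section 1.3 combines the two constructions into a translation of first-order formulas. Section 1.4 extends the translation to fixed points, and Section 1.5 proves the preservation theorems. Section 1.6 treats constraint satisfaction problems as an example.

A *colouring* of a structure is a map to a finite set Λ, regarded as a family of unary predicates. Homomorphisms between coloured structures preserve colours. A *pp-formula* is an existentially quantified conjunction of atoms, equalities included. We write $\equiv_Q$ for equivalence up to quantifier rank Q, and $\mathrm{tp}_Q$ for the rank Q type of a pointed structure.

## 1.1. A Replacement by Cells

In this section we give a version of Rossman's construction [13]. We need it to be independent of the colouring, and we prove the required statement directly, using ultraproducts.

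### Attaching cells

**Construction 1.1.** Let M be a finite σ-structure and ℓ ≥ 1. Put $M_{\ell+1}=M$. For i = ℓ, …, 1, form $M_i$ as follows. Consider all triples consisting of

- a σ-structure E on {1, …, e}, with e ≤ i;
- a proper subset ∂ of E;
- a homomorphism $f:E\to M_{i+1}$.

For each triple, attach ℓ copies of E to $M_{i+1}$ along f|∂. Each copy is given by a map $\beta:E\to M_i$ which agrees with f on ∂ and sends E∖∂ bijectively to a set of *new* elements. The images of the tuples of E are added to the relations. We call β a *cell* of *depth* i and *shape* (E,∂), and we give its new elements depth i. The elements of M have depth ℓ+1.

Put $R_\ell(M)=M_1$. To *fold* a cell is to send β(e) to f(e) for all e. Folding all cells of depth i retracts $M_i$ onto the induced substructure $M_{i+1}$. The composite is a retraction $R_\ell(M)\to M$.

A colouring of M is pulled back to $R_\ell(M)$ along this retraction. All foldings then preserve colours. For coloured structures, write $M\approx_\ell M'$ if every substructure of either one with at most ℓ elements maps homomorphically to the other.

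**Proposition 1.2.** *For every Q and finite Λ there is ℓ such that, for finite Λ-coloured structures,*

$$M\approx_\ell M'\quad\Longrightarrow\quad R_\ell(M)\equiv_Q R_\ell(M').$$

The proof occupies the rest of this section.

### Passing to the limit

Suppose that there is a counterexample for each ℓ. Expand the two cell structures by predicates for each depth, and for the cells of each depth and shape. Take ultraproducts R and R′ over a nonprincipal ultrafilter on the indices ℓ. The language is countable, so R and R′ are ℵ₁-saturated.

Homomorphisms and pp-formulas will always refer to σ and the colours only. In that language R and R′ satisfy the same pp-sentences. They disagree on a sentence of rank Q, since there are only finitely many such sentences up to equivalence. We will contradict this by a back-and-forth argument.

Call an element *shallow* if its depth is a standard integer, and *deep* otherwise. Let D be the set of deep elements. Let $R_{>i}$ consist of the elements of depth greater than i, including the deep ones. The following properties hold in R, and likewise in R′.

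**(a)** Each shallow element is new in exactly one cell. The attaching elements of that cell have greater depth. A tuple in a relation with a shallow entry is the image of a tuple of E under the cell of any of its entries of least depth.

**(b)** For each cell β of depth i there is a homomorphism $f:E\to R_{>i}$ which agrees with β on ∂ and has the same colours. Any family of cells of depth i can be folded, and R retracts onto $R_{>i}$.

**(c)** Let |E| ≤ i and ∂ ⊊ E, and let $f:E\to R_{>i}$ be a homomorphism. Then infinitely many cells of depth i and shape (E,∂) agree with f on ∂ and have the colours of f.

**(d)** Every finite subset of D is fixed by some homomorphism R → D.

The first three pass from the factors to the ultraproduct. For (d), retract each factor onto $M_j$, where j is the least depth of a representative of the given elements. For the empty set take j = ℓ+1.

Call P ⊆ R *closed* if it contains the whole cell of each of its shallow elements, attaching elements included. A countable set has a countable closure.

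**Lemma 1.3.** *Let P be closed and F ⊆ R finite. The substructure induced on F maps homomorphically to P ∪ D by a map fixing F ∩ (P ∪ D).*

*Proof.* Folding the cells of depth i whose new elements are outside P gives a map $P\cup R_{>i-1}\to P\cup R_{>i}$. By (a) and closedness it is a homomorphism. Apply these maps to F, for i = 1, 2, … in turn.

An element of F may land in P ∪ D, and then it stays fixed. Otherwise its images remain outside P ∪ D and their depths tend to infinity. Stop at a stage m by which all landings have occurred, with m larger than the depths of the shallow landing points.

Consider a tuple in a relation of the current image which contains a shallow landing point. Its entries of least depth lie in P, so by (a) the whole tuple lies in P. Hence the elements that have not landed occur only in tuples with one another and with deep landing points. Send them into D by (d), fixing the deep landing points. ∎

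### Matches

A *match* is a bijection p: P → P′ between countable closed subsets of R and R′ such that:

- p preserves colours and standard depths, and sends deep elements to deep elements;
- p identifies the cells in P with those in P′, preserving depths and shapes;
- tuples from P ∩ D satisfy the same pp-formulas in R as their images do in R′.

The empty map is a match.

**Lemma 1.4.** *A match preserves and reflects all pp-formulas. In particular it is a partial isomorphism.*

*Proof.* By Lemma 1.3, the witnesses of a pp-formula over P can be chosen in P ∪ D. By (a), a tuple in a relation of P ∪ D lies in P or in D. On P use p. On the finitely many deep elements involved, use a homomorphism to R′ agreeing with p on P ∩ D, which exists by the third condition. The two maps combine to a homomorphism. The converse is symmetric. ∎

**Lemma 1.5.** *A match p: P → P′ extends to every countable closed set P⁺ ⊇ P.*

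*Proof.* We extend first to the deep elements and then to the shallow ones.

*Step 1.* We seek images for the elements of (P⁺∖P) ∩ D. They must have depth greater than m for every m, and must satisfy the corresponding pp-formulas and negated pp-formulas over p(P ∩ D). By saturation it suffices to meet finitely many of these conditions.

Suppose that they involve ū from P ∩ D, a nonempty tuple w̄ of new elements, and a depth bound m. Let E be a finite induced substructure of R containing ū, w̄ and witnesses for the required pp-formulas. Since p is a match, there is a homomorphism f: E → R′ with f(ū) = p(ū). Choose i > max(m,|E|). After a retraction we may assume that f lands in $R'_{>i}$.

By (c) there is a cell β of depth i and shape (E,ū) attached along p. The elements β(w̄) have depth greater than m and satisfy the required pp-formulas.

Conversely, suppose a pp-formula holds of (p(ū),β(w̄)). By (b) its witnesses can be moved into $R'_{>i}\cup\beta(E)$. Send β(E) back to E. Send the remaining witnesses to R by a homomorphism taking p(ū) to ū. By (a) these maps combine to a homomorphism, so the formula holds of (ū,w̄). Thus the negative conditions are met too.

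We may now assume that P contains P⁺ ∩ D.

*Step 2.* We seek images for P⁺∖P which have the right colours, form cells of the right depths and shapes, and are distinct from one another and from P′. Again it suffices to meet finitely many conditions.

Let m bound the depths of the cells concerned, and of the elements of P⁺∖P in the conditions on colours and distinctness. Choose a finite Z ⊆ P⁺ which contains all elements mentioned, and contains the cell of each of its elements of depth at most m. This is possible because depth increases on passing to attaching elements.

Call a partial map g from R to R′ *good* if it extends to a homomorphism on its domain together with any m further elements. For i = m, …, 0 we construct a good map

$$g:Z\cap R_{>i}\longrightarrow R'_{>i}$$

which agrees with p on P.

Up to equivalence, only finitely many pp-formulas with at most m quantifiers hold of the tuple $Z\cap R_{>m}$. Take their conjunction and existentially quantify the entries outside P. Lemma 1.4 gives witnesses in R′. Retracting them into $R'_{>m}$ gives g for i = m.

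Suppose that g is defined on $Z\cap R_{>i}$, and let β be a cell of depth i in Z. If it lies in P, map it by p. Otherwise take f from (b). Since |E| ≤ m, the map g extends over f(E). Composing with f and retracting gives a homomorphism $E\to R'_{>i}$ which agrees with gβ on ∂. By (c) we can map β to a cell attached along this homomorphism. We choose it to avoid the finitely many elements already used or mentioned.

The enlarged map is good. Indeed, R retracts onto the union of $R_{>i}$ and these cells, so any m further elements can be moved there. Extend the old g over those that arrive in $R_{>i}$. By (a), the result is a homomorphism.

At i = 0 all the conditions are met. ∎

By Lemmas 1.4 and 1.5 and symmetry, the matches form a back-and-forth system. So R and R′ are elementarily equivalent as coloured structures. This contradiction proves Proposition 1.2. ∎

## 1.2. A Uniform Replacement

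In this section we glue copies of the cell structure so that elements over the same point have the same local type. Covers of large girth are used in a similar way by Otto [12] for modal logic.

**Construction 1.6.** Let A be a finite σ-structure, ℓ ≥ 1 and n ≥ 2. Give Ā = A × {0,1} the relations pulled back from A. Put $R=R_\ell(\bar A)$, and let ρ: R → Ā → A be the composite.

Form a bipartite multigraph with the elements of A on one side and n further nodes on the other. Join each further node to ρ(r) by an edge labelled r, for every r ∈ R. Choose a finite covering graph with no cycle of length at most n. Such covers exist for all finite graphs, by the residual finiteness of free groups. Take n disjoint copies of this cover.

The universe of U(A) is the set of nodes lying over A, and ε: U(A) → A is the projection. Every other node has exactly one edge with each label r, and so determines an injection R → U(A). We call this injection a *block*. The relations of U(A) are the images of the relations of R under all blocks.

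The map ε is a surjective homomorphism, and any block gives a homomorphism A → U(A). So **A and U(A) are homomorphically equivalent**. Whenever ρ(r) = ε(v), exactly n blocks send r to v.

### Local types

Fix Q, and let A be Λ-coloured. Let λ₀(a) consist of the colour of a and the set of symbols that hold of (a, …, a). Define

$$\lambda_{i+1}(a)=\Bigl(\lambda_i(a),\ \{\mathrm{tp}_Q(R,\lambda_i\rho,r):\rho(r)=a\}\Bigr).$$

Each λᵢ takes values in a finite set Λᵢ which depends only on σ, Λ, Q and i. In particular, Λᵢ does not depend on ℓ. Colour U(A) by pullback along ε.

**Lemma 1.7.** *Fix ℓ and n > max(Q, 4d+2). Each v ∈ U(A) lies in an induced substructure T which contains its Gaifman ball of radius d, and for which* $\mathrm{tp}_Q(T,v)$ *is a function of* $\lambda_d(\varepsilon v)$. *The function is the same for all finite coloured A.*

*Proof.* In the covering graph, the ball of radius 2d about v is a tree. Let T consist of the elements of U(A) in it. A block outside this tree meets T in at most one element, so it contributes only constant tuples.

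A constant tuple (u, …, u) is in a relation of U(A) exactly when its image is in that relation of A. Indeed, ε is a homomorphism, and some block sends (εu,0) to u. So λ₀(εu) determines the one-point substructure at u.

Let u have distance 2(d−i) from v in the tree, and let $T_u$ be the part of T at or below u. We show by induction on i that $\mathrm{tp}_Q(T_u,u)$ is a function of λᵢ(εu). The case i = 0 was just treated.

For the step we use two composition rules. Both follow by combining Ehrenfeucht–Fraïssé strategies.

- If pointed structures are attached at the elements of a pointed base structure, the type of the result is determined by the type of the base, coloured by the types of the attached structures.
- If pointed structures are joined at their base points, and each type that occurs does so at least Q times, then the type of the result is determined by the set of types that occur.

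Suppose that u is at level i+1. A block just below u which sends r to u gives a branch of $T_u$. By the first rule and induction, the type of this branch is determined by $\mathrm{tp}_Q(R,\lambda_i\rho,r)$. Each r over εu occurs at least n−1 ≥ Q times, since only the block above u is missing. By the second rule, λᵢ₊₁(εu) determines the type of $(T_u,u)$. ∎

## 1.3. Modal Formulas. Elimination.

This section introduces the formulas that describe the local types, and sums up the two constructions.

Let E be a finite σ-structure with a distinguished root, and let $(\alpha_e)_{e\in E}$ be formulas in one free variable. We define two operations on such families.

- $\langle E\rangle(\alpha_e)$ holds at a if some homomorphism f from E, sending the root to a, has $\alpha_e$ true at f(e) for all e.
- $[E](\alpha_e)$ holds at a if every such f has $\alpha_e$ true at f(e) for some e.

*Modal formulas* are built from ⊤, ⊥ and set variables by Boolean connectives and these operations. They are *positive* if negation is not used. Since E may be disconnected, ∃y α(y) and ∀y α(y) are modal when α is.

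Modal formulas belong to the unary negation fragment of first-order logic. We use the following result about that fragment.

**Theorem 1.8** (ten Cate, Segoufin [6]). *A satisfiable modal formula has a finite model.*

**Note 1.9.** Say that a homomorphism π: C → A *lifts* E if, for each c ∈ C, every homomorphism E → A rooted at π(c) lifts to one rooted at c. Suppose that π lifts every E occurring in α, and interpret the set variables in C by pullback. Then $\alpha^C=\pi^{-1}\alpha^A$, by induction on α. The same holds when infinite conjunctions and disjunctions are allowed.

**Lemma 1.10.** *Given Λ, Q and d, there is ℓ such that each condition λᵢ(x) = t, for i ≤ d, is defined by a modal formula in the colours. The formula is the same for all finite coloured A.*

*Proof.* Take ℓ from Proposition 1.2 for rank Q+1 and the colour set $\Lambda_d\times\{0,1\}$. This ℓ also serves for smaller colour sets. The assertion is clear for i = 0.

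Suppose that (A,λᵢ,a) and (A′,λᵢ,a′) agree on all formulas ⟨E⟩ with |E| ≤ ℓ+1 whose arguments are λᵢ-colours. There are finitely many such formulas, so it suffices to show that λᵢ₊₁(a) = λᵢ₊₁(a′). The first components clearly agree.

Let r ∈ R lie over (a,j) ∈ Ā. Colour Ā by λᵢ and by one extra bit that singles out (a,j). Colour Ā′ likewise, singling out (a′,j).

Take at most ℓ elements of Ā. By assumption there is a λᵢ-preserving homomorphism h to A′, defined on their projections and on a, with h(a) = a′. Send (a,j) to (a′,j), and every other (b,j′) to (h(b),1−j). This preserves relations and the refined colours. By symmetry, $\bar A\approx_\ell\bar A'$.

Proposition 1.2 now gives $r'\in R_\ell(\bar A')$ with the same rank Q type as r. The extra bit forces r′ to lie over a′. So every type over a occurs over a′, and conversely. ∎

**Theorem 1.11.** *Let Θ be a finite set of first-order formulas θ(X₁, …, X_k, x). There are ℓ, n and modal formulas θ\* such that*

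$$(U(A),\varepsilon^{-1}\bar X)\models\theta(v)\iff (A,\bar X)\models\theta^*(\varepsilon v)$$

*for all θ ∈ Θ, all finite A, all subsets X₁, …, X_k of A and all v ∈ U(A).*

*Proof.* By Gaifman's theorem [10], each θ is a Boolean combination of local formulas χ(x), and of sentences saying that s elements, pairwise farther apart than a given bound, satisfy a local formula χ. Let d bound the radii of these local formulas and Q their quantifier ranks. Take Λ = {0,1}ᵏ and choose ℓ by Lemma 1.10. Choose n larger than Q, than 4d+2, and than every s.

The coloured structure U(A) is a disjoint union of n isomorphic parts. So each of the sentences above is equivalent in it to ∃y χ(y). By Lemma 1.7, the truth of χ(v) depends only on $\lambda_d(\varepsilon v)$. By Lemma 1.10, it is therefore expressed by a modal formula χ* at εv. Since ε is onto, ∃y χ(y) is expressed by ∃y χ*(y). ∎

## 1.4. Iterating the Elimination

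In this section we apply Theorem 1.11 inside fixed points. *Modal fixed-point formulas* are obtained by adding μX.α and νX.α to the formation rules for positive modal formulas.

**Theorem 1.12.** *For each MFP sentence φ there are ℓ, n and a modal fixed-point formula φ\* without free set variables such that, for all finite A,*

$$U(A)\models\varphi\iff A\models\exists x\,\varphi^*(x).$$

*Proof.* Push negations to the atoms, exchanging lfp and gfp. Consider φ and the body of each fixed-point subformula. In each of these, replace the maximal fixed-point subformulas by fresh unary predicates. This is possible because there are no parameters. We get a finite set Θ of first-order formulas, positive in all set variables and all the fresh predicates.

Apply Theorem 1.11. Its equivalence shows that each θ* is monotone in these arguments on finite structures. By Lemma A.1 we may take θ* positive. Reassemble the formulas θ* with the same nesting of fixed points as in φ, to obtain φ*.

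We claim that each fixed-point subformula defines in U(A) the preimage of the set defined by its translation in A, whenever its free set variables are pulled back from A. We use induction on the nesting. By the inductive hypothesis and Theorem 1.11, the operators F on U(A) and F* on A defined by the two bodies satisfy

$$F(\varepsilon^{-1}X)=\varepsilon^{-1}F^*(X).$$

So ε⁻¹ carries the stages of F* to the stages of F, whether we start from the empty set or from the whole universe. The fixed points therefore correspond. One more application of Theorem 1.11, to the outermost formula, finishes the proof. ∎

**Corollary 1.13.** *If an MFP sentence φ is invariant under homomorphic equivalence of finite structures, then it is equivalent on finite structures to ∃x φ\*(x).*

## 1.5. The Preservation Theorems

### Least and greatest fixed points

**Theorem 1.14.** *An MFP sentence is preserved under homomorphisms between finite structures if and only if it is equivalent on finite structures to an existential positive MFP sentence.*

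*Proof.* Existential positive formulas are preserved under homomorphisms, by induction on formulas and on the stages of their fixed points.

Conversely, let φ be preserved. By Corollary 1.13 it is equivalent on finite structures to ∃x φ*(x). By preservation, a finite A satisfies φ exactly when some finite model of ∃x φ*(x) maps to A. Theorem 2.1 defines this last property by an existential positive MFP sentence. ∎

### Other monadic iterations

Theorem 1.11 does not assume monotonicity, so it applies to other forms of iteration.

Fix a finite Θ as in that theorem. The *Θ-formulas* are the formulas in one free variable generated by negation, arbitrary conjunctions, and the operations

$$(\alpha_1,\dots,\alpha_k)\longmapsto\theta(\alpha_1,\dots,\alpha_k,x),\qquad \theta\in\Theta .$$

Unfolding stages shows that every sentence with parameter-free monadic inflationary or partial fixed points is equivalent, on finite structures, to ∃x α(x) for some Θ and some Θ-formula α.

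**Theorem 1.15.** *Let α be a Θ-formula, and suppose that φ = ∃x α(x) is preserved under homomorphisms between finite structures. Then φ is equivalent on finite structures to an existential positive sentence of* $L^\omega_{\infty\omega}$.

*Proof.* Replace each θ in α by θ*, to get α*. By Theorem 1.11 and homomorphic invariance, φ is equivalent on finite structures to ∃x α*(x). The structures E occurring in α* have size at most some w.

We use the following theorem of Kolaitis and Vardi [11]. Let A and B be finite, and suppose that every existential positive first-order sentence with w variables that is true in A is true in B. Then there is a nonempty family H of partial homomorphisms from A to B, with domains of size at most w, which is closed under restriction and in which every member of size less than w extends to any further element of A.

Given such A and B, let C be the substructure of A × B on the pairs (a,b) with {a ↦ b} ∈ H. The projection C → A is onto and lifts every E of size at most w. If A ⊨ φ, then C ⊨ φ by Note 1.9. Since C maps to B, also B ⊨ φ.

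So φ is equivalent to the disjunction, over its finite models A, of the conjunction of the existential positive w-variable sentences true in A. ∎

## 1.6. An Example: Constraint Satisfaction

Write CSP(B) for the class of finite structures that map homomorphically to B. Its complement is closed under homomorphisms.

### The need for greatest fixed points

Let B = (ℚ,S), where S(x,y,z) means that x > y or x > z. The complement of CSP(B) is defined by

$$\exists x\,\bigl[\mathrm{gfp}_{X,x}\ \exists y\,\exists z\,(S(x,y,z)\wedge X(y)\wedge X(z))\bigr](x).$$

Indeed, if the fixed point is nonempty, a homomorphism to B could not attain a minimum on it. If it is empty, sending each element to the stage at which it is removed gives a homomorphism.

Bodirsky and Kára [4] proved that no Datalog program defines this class. So greatest fixed points cannot be omitted from the conclusion of Theorem 1.14, even if least fixed points of every arity are allowed in their place.

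### Finite templates

For finite B, least fixed points do suffice.

**Corollary 1.16.** *For finite B, the class CSP(B) is definable in MFP if and only if its complement is definable in monadic Datalog.*

*Proof.* Monadic Datalog is contained in MFP. Conversely, let an MFP sentence φ define the complement, and take w as in the proof of Theorem 1.15.

Given A, start with S(a) = B for all a. Consider a homomorphism f: E → A rooted at a, with |E| ≤ w. Shrink S(a) to the set of values at the root of those homomorphisms g: E → B with g(e) ∈ S(f(e)) for all e. Repeat until nothing changes. A monadic Datalog program, with one predicate for each subset of B, detects whether some S(a) becomes empty. If one does, then A does not map to B.

Otherwise let C be the substructure of A × B on the pairs with b ∈ S(a). The projection C → A is onto and lifts every E of size at most w. So C and A agree on φ. Since C maps to B, so does A. ∎

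### A question about parameters

Construction 1.6 makes single elements uniform. It does not do this for pairs, since two elements of a common block keep their relative position in it. Our proof therefore leaves the following open.

**Question 1.17.** Does Theorem 1.14 remain true when the monadic fixed points may have element parameters?

# Chapter 2. Homomorphic Images of Finite Models

This chapter proves the result quoted in Theorem 1.14.

**Theorem 2.1.** *Let α be a modal fixed-point formula without free set variables. There is an existential positive MFP sentence which holds in a finite structure A if and only if some finite model of ∃x α(x) maps homomorphically to A.*

Section 2.1 recalls certificates for fixed-point formulas. Section 2.2 replaces finite models by a regular family of trees. Section 2.3 writes down the sentence.

Modal fixed-point formulas lack the finite model property, so we cannot use all tree models. To single out the right ones we impose the parity condition on paths in both directions. This idea comes from Bojańczyk's work on two-way automata [5]. Fixed-point definitions of homomorphism closures for first-order fragments appear in [3].

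We use three standard facts about trees over a finite ranked alphabet (see [14] and [1]).

- A language definable in monadic second-order logic (MSO) is recognized by a nondeterministic parity automaton.
- A nonempty such language contains a *regular* tree, that is, one with finitely many subtrees up to isomorphism.
- The winning region of a parity game is the solution of the associated nested system of least and greatest fixed-point equations.

## 2.1. Certificates

Splitting each E into its connected components, we may assume that all E in α are connected, at the cost of adding operators ∃γ and ∀γ. Assume that each set variable is bound only once, and put ψ = ∃α.

Let C be a structure. The subformulas ∃γ and ∀γ of ψ are called *hubs*. A *position* is a hub, or a pair (c,γ) with c ∈ C and γ any other subformula. If γ is a hub, then (c,γ) means γ itself.

The table lists the *moves*. A *certificate* is a directed graph Γ of positions and moves which contains ψ, contains no (c,⊥), and meets the last column at each of its positions.

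| Position | Moves to | Γ must contain |
|---|---|---|
| (c, γ∧γ′) | (c,γ), (c,γ′) | both moves |
| (c, γ∨γ′) | (c,γ), (c,γ′) | one move |
| (c, μX.γ), (c, νX.γ), (c, X) | (c,γ), where γ is the body of X | this move |
| (c, ⟨E⟩(γₑ)) | (f(e),γₑ), for f: E → C rooted at c | for some f, the moves for all e |
| (c, \[E\](γₑ)) | the same | for each f, the move for some e |
| ∃γ | all (c,γ) | one move |
| ∀γ | all (c,γ) | all moves |

Give (c,X) an odd priority if X is bound by μ and an even one if it is bound by ν, with outer variables receiving larger priorities. All other positions have priority 0. An infinite path is *bad* if the largest priority occurring infinitely often on it is odd.

By the game semantics of fixed points and the positional determinacy of parity games [8, 1], **C ⊨ ψ if and only if C has a certificate with no bad forward-infinite path**. We call a certificate *two-sided* if it has no bad path that is infinite in either direction.

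## 2.2. Trees and Finite Models

### Codes

Let N exceed the number of hubs plus the sum of |E| over the subformulas ⟨E⟩(γₑ). A *code* is a tree t in which each node is labelled by a σ-structure on a set {0, …, e}, with e < N, and has children 1, …, e.

The structure C(t) has the nodes of t as its elements. Its relations are obtained by placing each label on its node, numbered 0, and on the children of that node.

Since the structures E are connected, a move between positions that are not hubs joins nodes at bounded distance in t. So a certificate on C(t) can be recorded by additional labels from a finite set. Each node records its positions, the moves leaving them, and the moves from hubs to them. Targets are given by relative addresses. The root also records the hubs and the moves between hubs.

Being a certificate is then an MSO condition, and so is being two-sided. Indeed, a bad forward path exists exactly when, for some odd p, there is a nonempty set of positions of priority p in which each member reaches some member by a nonempty path with priorities at most p. Backward paths are treated in the same way. Hence

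$$\mathcal L=\{t: C(t)\text{ has a two-sided certificate}\}$$

is definable in MSO.

### From finite models to trees

**Lemma 2.2.** *If C is a finite model of ψ, then C(t) maps to C for some t ∈ 𝓛.*

*Proof.* Take a certificate Γ on C with no bad forward path. We construct t and a homomorphism h: C(t) → C from the root down. The image of the root is arbitrary.

The label of a node v is obtained by joining at their roots the structures E, one for each position (h(v),⟨E⟩(γₑ)) of Γ. Define h on the children of v by the homomorphisms that Γ chooses for these positions. At the root, add an isolated child for each hub ∃γ of Γ, and map it to a witness chosen by Γ.

Take all positions and moves over C(t) that h sends into Γ. They form a certificate. The existential requirements hold by construction. For a position with operator [E] and a homomorphism f: E → C(t), use the element e that Γ chooses for hf. The other requirements are immediate.

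A bad path in either direction would project to a bad path in the finite graph Γ. That path would contain a cycle whose largest priority is odd. Repeating the cycle would give a bad forward path in Γ, which is impossible. ∎

### From trees to finite models

**Lemma 2.3.** *If t ∈ 𝓛 and C(t) maps to a finite structure A, then some finite model of ψ maps to A.*

*Proof.* Consider codes labelled with a two-sided certificate Γ and a homomorphism h to A. They form a nonempty MSO-definable language, so we may take (t,Γ,h) regular.

Fix an odd priority p, and restrict Γ to the positions of priority at most p. Count the visits to priority p along finite paths. No cycle contains such a visit, so we need only consider simple paths. A simple path visits each hub at most once, and Lemma B.1 bounds the count on each of its segments without hubs. So the count is bounded.

For a position s of priority at most p, let $r_p(s)$ be the maximum count on such a path starting at s. Every move s → s′ of Γ satisfies the following condition.

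> (∗) For each odd p at least as large as the priorities of s and s′, we have $r_p(s)\ge r_p(s')$. The inequality is strict if s has priority p.

Give each element c a *mark*, consisting of h(c), the set of γ with (c,γ) in Γ, and the numbers $r_p(c,\gamma)$. Finitely many marks occur. The hubs of Γ and their numbers are kept as constants.

In any structure with such marks, call a position *claimed* if it is listed by the marks or the constants. Call a move *permitted* if both its ends are claimed and (∗) holds. Consider these conditions:

1. each element has exactly one mark;
2. the first components of the marks define a homomorphism to A;
3. the claimed positions and the permitted moves form a certificate.

They are expressed by a modal formula, with a set variable for each mark. Condition 2 forbids finitely many marked tuples. Condition 3 follows the table of Section 2.1, because the marks at the two ends of a move determine whether it is permitted. For example, a claim (c,\[E\](γₑ)) requires \[E\](δₑ) at c, where δₑ lists the marks for which the move to γₑ is permitted.

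This formula holds in C(t). By Theorem 1.8 it has a finite model C, which maps to A by condition 2. Along a bad forward path of permitted moves, some $r_p$ would eventually never increase and would decrease infinitely often. So there is no such path, and C ⊨ ψ. ∎

## 2.3. The Existential Positive Sentence

*Proof of Theorem 2.1.* By Lemmas 2.2 and 2.3, a finite A receives a homomorphism from a finite model of ψ if and only if it receives one from C(t) for some t ∈ 𝓛.

Take a nondeterministic parity automaton for 𝓛, with initial state q₀ and transitions (q,E,q₁, …, qₑ). Consider the following parity game on pairs (a,q). The first player chooses a transition from q and a homomorphism f: E → A with f(0) = a. The second player chooses i ∈ {1, …, e}, and play continues from (f(i),qᵢ). The priorities are those of the states, and a player who cannot move loses.

A winning strategy from (a,q₀) amounts to a code t, an accepting run on t, and a homomorphism C(t) → A sending the root to a. The winning region is the solution of the system

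$$X_q(x)\;=\bigvee_{(q,E,q_1,\dots,q_e)}\exists y_1\cdots\exists y_e\,\Bigl(\Delta_E(x,y_1,\dots,y_e)\wedge\bigwedge_{i=1}^e X_{q_i}(y_i)\Bigr),$$

where $\Delta_E$ is the conjunction of the relational atoms true in E. The equations are nested by priority, with least fixed points for odd priorities and greatest fixed points for even ones.

Eliminate the variables one at a time by substitution (the Bekić principle, see [1]). This expresses $X_{q_0}$ by nested single fixed points. It introduces no negation, no universal quantifier and no parameter. The required sentence is $\exists x\,X_{q_0}(x)$. ∎

# Appendix A. Monotone Modal Formulas

In this appendix we prove the Lyndon-type lemma used in Theorem 1.12. The argument is the classical one. Results of this kind for guarded negation logics are in [2].

**Lemma A.1.** *A modal formula α which is monotone in all its set variables on finite structures is equivalent to a positive modal formula.*

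*Proof.* A failure of monotonicity is expressed by the modal formula

$$\alpha(\bar X,x)\wedge\neg\alpha(\bar Y,x)\wedge\forall y\bigwedge_i\bigl(X_i(y)\to Y_i(y)\bigr).$$

So by Theorem 1.8, α is monotone on all structures.

Suppose that α is not equivalent to a positive formula. By compactness there is (B,b) satisfying ¬α and all positive consequences of α. By compactness again there is (A,a) satisfying α and none of the positive formulas that fail at b. We may take A and B ω-saturated.

Let C be the σ-substructure of A × B on the pairs (a′,b′) such that every positive formula true at a′ is true at b′. It contains (a,b). We claim that both projections lift every E.

Let (a′,b′) ∈ C, and let f: E → A be rooted at a′. For any positive formulas γₑ true at f(e), the formula ⟨E⟩(γₑ) holds at a′, and hence at b′. By saturation there is g: E → B, rooted at b′, with all pairs (f(e),g(e)) in C.

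Now let g: E → B be rooted at b′. For any positive formulas γₑ false at g(e), the formula \[E\](γₑ) fails at b′, and hence at a′. Saturation gives the required f. This proves the claim.

By the definition of C we have $\pi_A^{-1}X_i^A\subseteq\pi_B^{-1}X_i^B$ for each i. By Note 1.9, α holds at (a,b) for the smaller sets and fails there for the larger ones. This contradicts monotonicity. ∎

# Appendix B. Paths in Regular Trees

In this appendix we prove the bound used in Lemma 2.3; compare Bojańczyk [5].

Let t be a regular tree over a finite ranked alphabet. Let G be a directed graph with boundedly many vertices located at each node of t, whose edges join nodes at distance at most δ. Some vertices are *marked*. Write $G_v$ for the subgraph induced on the subtree at v. We assume that the labels of t record G, so that isomorphic subtrees carry isomorphic marked graphs.

**Lemma B.1.** *Suppose that no forward-infinite or backward-infinite path of G visits marked vertices infinitely often. Then the number of marked visits on finite paths is bounded.*

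*Proof.* Call this number the *weight*. No cycle contains a marked vertex, so it suffices to consider simple paths. Let $I_v$ be the set of vertices of $G_v$ at distance at most δ from v. Choose b with $|I_v|\le b$ for all v.

Given a path, let v be the lowest common ancestor of its nodes. The path lies in $G_v$. It meets $I_v$, because it either visits v or passes between the subtrees of two children of v. Split the path at such a vertex. Since the hypothesis is symmetric under reversal of edges, it suffices to bound the weight of *passages*: simple paths in some $G_v$ that start in $I_v$.

Given a passage at v, delete its vertices located at v, and cut its edges between different child subtrees. Each remaining piece starts in $I_v$. So there are at most b pieces, and each is a passage at a child w of v. Each piece also ends in $I_v\cap G_w\subseteq I_w$, except possibly the piece containing the last vertex of the passage.

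Repeatedly choosing a piece of greatest weight gives a finite chain of passages π₀ ⊇ π₁ ⊇ ⋯, at nodes v₀, v₁, …. Their weights satisfy

$$\omega_{i+1}\le\omega_i\le b(\omega_{i+1}+1),$$

and the last weight is at most b. So if ω₀ is large, the chain takes many distinct weights.

Define the *sort* of a passage at v to consist of the isomorphism type of the subtree at v, the relative address of the first vertex, and the relative address of the last vertex. The last entry is replaced by ∞ if that vertex is outside $I_v$. There are finitely many sorts.

If the weights were unbounded, some chain would contain πᵢ and πⱼ of the same sort, with i < j and ωᵢ > ωⱼ. Let

$$\iota:G_{v_i}\longrightarrow G_{v_j}\subseteq G_{v_i}$$

be the isomorphism, and let x and y be the first and last vertices of πᵢ. Then πⱼ starts at ι(x). Some marked vertex of πᵢ lies before or after πⱼ.

If it lies before πⱼ, there is a nonempty path from x to ι(x) through it. The images of this path under the powers of ι form a forward-infinite path with infinitely many marked visits.

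If it lies after πⱼ, consider the first passage $\pi_k$ in the chain after πᵢ that does not contain y. It ends in $I_{v_k}$, and so each later passage, including πⱼ, ends in the corresponding set I. Since the sorts agree, πⱼ ends at ι(y). We get a nonempty path from ι(y) to y through a marked vertex. Its images under the powers of ι form a backward-infinite path with infinitely many marked visits.

Both cases contradict the hypothesis. ∎
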